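\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{corollaryABC}[theoremABC]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\ba}{{\bf a}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title[Chern-Simons functions that are not Morse-Bott]{An elementary proof that two Chern-Simons functions are not Morse-Bott}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boden, Herald and Kirk found a homology 3-sphere whose $SU(2)$ Chern-Simons function has a degenerate isolated critical point, and another for which a component of the critical set is not a manifold. We give a short proof of their theorem, starting from a presentation of the fundamental group. One equation in the unit circle describes both critical sets near the point in question, and the Zariski tangent space is found by looking at the axes of rotations of $\RR^3$.
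\end{abstract}
\maketitle

\section{Introduction}

This note gives an elementary proof of the theorem of Boden, Herald and Kirk \cite{BHK} that the $SU(2)$ Chern-Simons function $c_M$ of a homology 3-sphere $M$ need not be Morse-Bott. Their examples answered a question of Ruberman. They contrast with the Seifert-fibered homology spheres, for which $c_M$ is Morse-Bott by work of Fintushel and Stern \cite{FS}.

Write $\chi^*(M)$ for the space of conjugacy classes of irreducible (that is, non-abelian) representations $\rho\colon\pi_1(M)\to SU(2)$. This space is the critical set of $c_M$ on the irreducible connections modulo gauge. The kernel of the Hessian at $[\rho]$ is the \emph{Zariski tangent space} $H^1(M;su(2)_{\ad\rho})$; see \cite{Taubes}.

Let $X$ be the exterior of the torus knot $T_{3,5}$. For a list of signs $\ep=(\ep_1,\dots,\ep_n)$, put $K=T_{2\ep_1,7}\#\cdots\#T_{2\ep_n,7}$. Glue $X$ to the exterior of $K$, matching meridians and longitudes by
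$$\mu_X=\mu_K,\qquad \lambda_X=-\mu_K-\lambda_K,$$
and call the resulting homology sphere $\Sigma_\ep$. The two examples of \cite{BHK} are
$$\Sigma_1=\Sigma_{(1)}\qquad\text{and}\qquad\Sigma_2=\Sigma_{(-1,-1)}.$$
They are the $+1$ surgeries on $T_{3,5}\#T_{2,7}$ and $T_{3,5}\#T_{-2,7}\#T_{-2,7}$.

\begin{theoremABC}[Boden, Herald and Kirk]\label{main}\hfill
\begin{enumerate}
\item The space $\chi^*(\Sigma_1)$ has an isolated point whose Zariski tangent space has dimension two.
\item The space $\chi^*(\Sigma_2)$ has a component that is not a topological manifold.
\end{enumerate}
\end{theoremABC}

\begin{corollaryABC}
The function $c_{\Sigma_1}$ has an isolated critical point of nullity two, and the critical set of $c_{\Sigma_2}$ is not a topological manifold. Neither function is Morse-Bott.
\end{corollaryABC}

The proof in \cite{BHK} starts from Klassen's description \cite{Klassen} of the character varieties of torus knots, together with their twisted cohomology and its restriction to the boundary at the points where irreducible and abelian arcs meet. It then intersects images in the pillowcase, accounts for gluing parameters, and applies the Mayer-Vietoris sequence. The proof below needs only the presentation of the fundamental group. Since we fix the representation of $\pi_1(X)$ within its conjugacy class, there are no gluing parameters, and the isolated point and the non-manifold point both come from Equation \eqref{key}. The cohomology is computed directly, as the space of positions of one axis of rotation.

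The manifolds, the representation $\rho_0$ studied below, and the idea of sorting nearby representations by the summands on which they are abelian are all due to \cite{BHK}. Equation \eqref{key} is an algebraic counterpart of their comparison of slopes. Lemma \ref{triangle} is a small piece of Klassen's calculation, which we prove in full; it is the triangle case of the spherical polygons that arise in \cite{FS}. Viewing cocycles as affine actions is classical, as is the fact about two rotations proved in Step 3 of Section \ref{part1}.

\section{The character variety of $\Sigma_\ep$ near one point}

Recall (see \cite{BZ}) that the group of $T_{p,q}$ is $\langle x,y\mid x^p=y^q\rangle$. If $q=pm-1$, a meridian is $\mu=x^{-1}y^m$ and the longitude is $x^p\mu^{-pq}$. Passing to the mirror image inverts the longitude. Under connected sum, the groups are amalgamated along the meridian and the longitudes multiply. By van Kampen's theorem, $\Gamma=\pi_1(\Sigma_\ep)$ is therefore the free product of
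$$G_0=\langle x,y\mid x^3=y^5\rangle\qquad\text{and}\qquad G_k=\langle u_k,v_k\mid u_k^2=v_k^7\rangle,\quad 1\le k\le n,$$
modulo the relations
\begin{gather}
x^{-1}y^2=u_1^{-1}v_1^4=\dots=u_n^{-1}v_n^4=:\mu,\label{mer}\\
\lambda_1\cdots\lambda_n=\mu^{14}x^{-3},\qquad\text{where }\lambda_k=(u_k^2\mu^{-14})^{\ep_k}.\label{lon}
\end{gather}
The abelianization of $G_k$ is infinite cyclic, generated by $\mu$, and $\lambda_k$ is trivial in it.

Regard $SU(2)$ as the unit quaternions. An element $\cos\alpha+\ba\sin\alpha$, with $\ba$ a unit vector in $su(2)=\RR^3$ and $0\le\alpha\le\pi$, has \emph{angle} $\alpha$ and \emph{axis} $\ba$. It acts on $\RR^3$ as rotation through $2\alpha$ about $\ba$. We use the same letter for a group element and its image under a representation. Call a representation of $\langle x,y\mid x^p=y^q\rangle$ \emph{standard} if $x$ has angle $\pi/p$ and $y$ has angle $\pi/q$.

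\begin{lemma}\label{triangle}
Let $(p,q,m)$ be $(3,5,2)$ or $(2,7,4)$, and let $\mu=x^{-1}y^m$.
\begin{enumerate}
\item[(a)] A representation sufficiently close to a standard one is abelian or standard.
\item[(b)] Let $0<t<\pi$. The standard representations with $\mu=e^{t\bi}$ correspond bijectively, by taking the axis of $x$, to the unit vectors $\ba$ with
\begin{equation}\label{cos}
\cos\tfrac\pi p\,\cos t-(\ba\cdot\bi)\sin\tfrac\pi p\,\sin t=\cos\tfrac{m\pi}q.
\end{equation}
Such a representation is abelian exactly when $\ba=\pm\bi$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-abelian representation sends the central element $x^p=y^q$ to $\pm1$. The angles of $x$ and $y$ are then multiples of $\pi/p$ and $\pi/q$, which gives (a).

The left side of \eqref{cos} is the real part of $x\mu$. So \eqref{cos} says that $x\mu$ has angle $m\pi/q$, or equivalently that $x\mu=y^m$ for some $y$ of angle $\pi/q$. This $y$ is unique, having the same axis as $x\mu$, and $x^p=-1=y^q$. It commutes with $x$ exactly when $\mu$ does.
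\end{proof}

Put $t_0=\pi/14$, and let $t$ be close to $t_0$.

For $G_0$, the left side of \eqref{cos} equals $\cos(\frac\pi3\pm t)$ at $\ba=\pm\bi$. Since $\frac\pi3-t_0<\frac{2\pi}5<\frac\pi3+t_0$, the solutions form a circle around the $\bi$-axis, and conjugation by the elements $e^{s\bi}$ is transitive on this circle. Hence, up to conjugacy, $G_0$ has just one standard representation in which $\mu$ has angle $t$, and it is irreducible. Let $\sigma_t$ be the representative with $\mu=e^{t\bi}$ and $\ba\in\RR\bi+\RR_{>0}\,\bj$. It depends continuously on $t$.

For $G_k$ with $k\geq1$, the element $u_k$ is its own axis, and \eqref{cos} becomes
\begin{equation}\label{cap}
u_k\cdot\bi=\frac{\sin t_0}{\sin t}.
\end{equation}
There is no solution for $t<t_0$. For $t=t_0$ the only solution is $u_k=\bi$, which is abelian. For $t>t_0$ there is a circle of non-abelian solutions, whose radius $r(t)$ increases strictly from $r(t_0)=0$.

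Define $\rho_0$ to be $\sigma_{t_0}$ on $G_0$ and to send $u_k\mapsto\bi$ and $v_k\mapsto e^{\pi\bi/7}$. Then \eqref{mer} holds, and both sides of \eqref{lon} map to $1$. Thus $\rho_0$ is an irreducible representation of $\Gamma$, standard on each of $G_0,\dots,G_n$.

\begin{proposition}\label{cone}
The point $[\rho_0]$ has a neighborhood in $\chi^*(\Sigma_\ep)$ that is a cone, with vertex $[\rho_0]$, on a disjoint union of tori. There is one torus $(S^1)^{|I|}$ for each subset $I\subset\{1,\dots,n\}$ with $\sum_{k\in I}\ep_k=-1$. If there is no such subset, $[\rho_0]$ is isolated.
\end{proposition}

\begin{proof}
Fix a small $\delta>0$. Let $N$ be the compact set of representations of $\Gamma$ that equal $\sigma_t$ on $G_0$, for some $t$ with $|t-t_0|\le\delta$, and are abelian or standard on each other $G_k$. A representation near $\rho_0$ is still non-abelian on $G_0$, so by Lemma \ref{triangle}(a) it is conjugate to an element of $N$. No two elements of $N$ are conjugate, because conjugation preserves $t$ and only $\pm1$ centralize $\sigma_t$. So $N$ maps homeomorphically onto a neighborhood of $[\rho_0]$.

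To specify an element of $N$, we choose $t$, the set $I$ of indices $k\ge1$ for which $G_k$ has non-abelian image, and a solution of \eqref{cap} for each $k\in I$. A nonempty $I$ requires $t>t_0$. The only further condition is \eqref{lon}. Put
$$\omega=-\mu^{14}=e^{14(t-t_0)\bi}.$$
Since $x^3=-1$, the right side of \eqref{lon} is $\omega$. On the left side, $\lambda_k=1$ for $k\notin I$, while for $k\in I$ we have $u_k^2=-1$ and so $\lambda_k=\omega^{-\ep_k}$. Thus \eqref{lon} reads
\begin{equation}\label{key}
\omega^{\,1+\sum_{k\in I}\ep_k}=1.
\end{equation}
As $\delta$ is small, this holds if and only if $t=t_0$ or $\sum_{k\in I}\ep_k=-1$.

If $t=t_0$, then $I$ is empty and the representation is $\rho_0$. If $\sum_{k\in I}\ep_k=-1$, then $I$ is nonempty, $t$ is any number in $(t_0,t_0+\delta]$, and each $u_k$ with $k\in I$ is any point of its circle. Let $z_k\in\bi^\perp\cong\RR^2$ be the component of $u_k$ perpendicular to $\bi$. It has length $r(t)$ for $k\in I$ and vanishes for $k\notin I$. Hence $(z_1,\dots,z_n)$ is a continuous bijection from the compact set $N$ onto the stated cone in $\RR^{2n}$, and so is a homeomorphism.
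\end{proof}

\section{Proof of Part (1)}\label{part1}

For $\ep=(1)$ no subset has sum $-1$, so $[\rho_0]$ is isolated in $\chi^*(\Sigma_1)$. It remains to compute its Zariski tangent space, which is the group cohomology $H^1(\Gamma;\RR^3_{\ad\rho_0})$. We drop the subscript from $u_1,v_1,\lambda_1$.

A map $\xi\colon\Gamma\to\RR^3$ is a cocycle exactly when
$$g(P)=\Ad_{\rho_0(g)}P+\xi(g)$$
defines an action of $\Gamma$ on $\RR^3$ by Euclidean motions. Adding a coboundary amounts to moving the origin. The linear parts of $x$ and $y$ are rotations through $2\pi/3$ and $2\pi/5$ about different lines. Those of $\mu$, $u$ and $v$ are rotations through $\pi/7$, $\pi$ and $2\pi/7$ about $\bi$. Consider any such action.

\smallskip
\noindent\emph{Step 1: $x$ and $y$ act as rotations.}
The element $x^3=y^5$ acts as a translation. It commutes with $x$ and $y$, so its translation vector is fixed by both of their linear parts, and is zero. Thus $x$ and $y$ act with finite order and each has a fixed point. They are rotations about non-parallel lines.

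\smallskip
\noindent\emph{Step 2: $\mu$, $u$ and $v$ act as rotations.}
The linear parts of the elements of $G_1$ fix $\bi$, so $g\mapsto\xi(g)\cdot\bi$ is a homomorphism $G_1\to\RR$. It therefore vanishes on $\lambda$. By \eqref{lon} and Step 1, $\lambda$ and $\mu^{14}$ act in the same way. So the homomorphism vanishes on $\mu$, and hence on all of $G_1$. Thus $G_1$ preserves every plane perpendicular to $\bi$, and $\mu,u,v$ are rotations about lines parallel to $\bi$.

\smallskip
\noindent\emph{Step 3: the axes of $x$ and $y$ meet.}
Let $P$ be a fixed point of $\mu=x^{-1}y^2$, and put $Q=x(P)=y^2(P)$. Note that $y^2$ is a nontrivial rotation with the same axis as $y$. If $P=Q$, both axes pass through $P$. If not, both lie in the plane of points equidistant from $P$ and $Q$, and they meet because they are not parallel.

\smallskip
So $G_0$ fixes exactly one point. Taking it as origin, we see that each cohomology class contains exactly one cocycle that vanishes on $G_0$.

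\smallskip
\noindent\emph{Step 4: on these cocycles, $\xi\mapsto\xi(u)$ is an isomorphism onto $\bi^\perp$.}
The map is linear, and takes values in $\bi^\perp$ by Step 2. Given $w\in\bi^\perp$, we must let $G_0$ act linearly and let $u$ act as the half-turn about the line $\frac12w+\RR\bi$. Then $u\mu$ is a rotation through $8\pi/7$ about some line parallel to $\bi$. By Step 2 and the relation $v^4=u\mu$, the only candidate for $v$ is the rotation through $2\pi/7$ about this same line. With this choice \eqref{mer} holds, and $x^3$, $y^5$, $u^2$, $v^7$ and $\mu^{14}$ all act trivially, so the remaining relations hold too. Hence exactly one of these cocycles has $\xi(u)=w$.

\smallskip
The Zariski tangent space at $[\rho_0]$ is therefore $\bi^\perp\cong\RR^2$. \qed

\section{Proof of Part (2)}

For $\ep=(-1,-1)$ the subsets with sum $-1$ are $\{1\}$ and $\{2\}$. By Proposition \ref{cone}, a neighborhood of $[\rho_0]$ in $\chi^*(\Sigma_2)$ consists of two discs joined at their centers. If the component containing $[\rho_0]$ were a manifold, it would thus be a surface. But deleting $[\rho_0]$ disconnects each of its small neighborhoods, and no point of a surface has this property. \qed

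\section{Further discussion and other examples}

The calculation of Section \ref{part1} applies to any list of signs.

\begin{proposition}\label{general}
The Zariski tangent space of $\chi^*(\Sigma_\ep)$ at $[\rho_0]$ has dimension $2n$.
\end{proposition}

\begin{proof}
Steps 1 and 3 are unchanged. In Step 2, the homomorphism is defined on the subgroup generated by $G_1,\dots,G_n$. It vanishes on each $\lambda_k$, hence on $\mu$ by \eqref{lon}, hence everywhere. In Step 4, the vectors $\xi(u_1),\dots,\xi(u_n)\in\bi^\perp$ can be prescribed independently.
\end{proof}

Taking every $\ep_k=1$ gives isolated critical points of each positive even nullity. Taking every $\ep_k=-1$ gives a critical set that locally consists of $n$ discs joined at their centers.

For $\ep=(-1,-1,1)$, Proposition \ref{cone} gives the cone on two circles and a 3-torus. This local structure is announced without proof in Section 5 of the arXiv version of \cite{BHK}, where the knot is written as $3T_{-2,7}\#T_{2,7}$. It appears that two copies of $T_{-2,7}$ are intended there, since for three copies Proposition \ref{cone} gives three circles and three 3-tori.

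\end{document}
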